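\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Riem}{\mathrm{Riem}}

\title{Systematics of Kaluza-Klein Loop Corrections\\ in Type IIB Calabi-Yau Orientifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute, in supergravity, the one-loop correction to the K\"ahler potential generated by the Kaluza-Klein modes of a type IIB O3/O7 orientifold of an arbitrary smooth Calabi-Yau three-fold. Previously only its scaling was known. We express it, with its normalisation and its dependence on the K\"ahler and complex structure moduli, through a spectral zeta function of the three-fold and of the cycles wrapped by D7-branes. Its leading divergence is linear in the 2-cycle volumes, so for these loops the extended no-scale structure holds without appeal to the conjecture of Berg, Haack and Pajer. We give a closed formula for the remaining scalar potential. It contains a logarithm missing from that conjecture, whose coefficient we evaluate for matter curves and for D7-branes with flat gauge bundles. Finally we solve a smooth compact example and find a non-zero correction although there are no D7-branes or O7-planes.
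\end{abstract}

\tableofcontents

\section{Introduction}

Moduli stabilisation in type IIB flux compactifications is studied through the four-dimensional effective action. At tree level the K\"ahler moduli have no potential \cite{gkp}, so their dynamics is decided by corrections. Loop corrections to the K\"ahler potential $K$ limit the validity of the large volume scenario \cite{bbcq}, and they supply the inflaton potential in fibre inflation \cite{fibre} and loop blow-up inflation \cite{blowup}.

These corrections have been computed for toroidal orientifolds \cite{abfpt,bhk}. Berg, Haack and Pajer (BHP) \cite{bhp} conjectured how their dependence on the K\"ahler moduli extends to a Calabi-Yau. Assuming this conjecture, Cicoli, Conlon and Quevedo (CCQ) \cite{ccq} proved that the largest correction drops out of the scalar potential at first order, a property they called extended no-scale structure. They also wrote the remaining potential in terms of the unknown BHP coefficients.

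Later work has clarified the origin of the various terms. Gao, Hebecker, Schreyer and Venken \cite{ghsv}, building on \cite{hg}, separated loops of Kaluza-Klein (KK) modes from local operators and from classical backreaction. They argued by power counting that KK loops need not follow the BHP pattern and may be logarithmically enhanced, but did not compute the coefficients. Kim \cite{kim1} expressed the string one-loop Einstein-Hilbert term, one of several ingredients of $K$, through the new supersymmetric index of the internal conformal field theory. He has since computed a related D-instanton amplitude to first order in the large volume expansion \cite{kim2}. The loop correction to $K$ on a smooth Calabi-Yau has remained unknown \cite{review}, and current models treat its finite and logarithmic coefficients as free parameters \cite{glw}.

In this article we compute the KK loop. The answer is determined by the function
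\begin{equation}
Z(z)=\sum (-1)^{2Y}(2Y+1)\,(m^2)^{-z},
\end{equation}
summed over the massive $N=1$ multiplets of mass $m$ and superspin $Y$. For any Calabi-Yau orientifold we reduce this sum to the spectra of a few Dolbeault Laplacians. Apart from two power divergences, we find
\begin{equation}
\delta K=\frac{Z'(-1)+Z(-1)\ln\Lambda^2}{128\pi^3\V},\qquad
\delta V=-\frac{m_{3/2}^2}{64\pi^3\V}\Big[Z'(-1)+Z(-1)\big(\ln\Lambda^2-\tfrac34\big)\Big],
\end{equation}
where $\V$ is the volume and $\Lambda$ the cut-off. The stronger power divergence has the BHP form and cancels in $\delta V$. The weaker one scales like the $\alpha'^3$ correction.

Two existing ideas underlie the calculation. The first is that the one-loop K\"ahler potential depends only on the mass spectrum. This is known for chiral and vector multiplets \cite{gru,brignole,flauger} and for the KK gravitons of five-dimensional models \cite{rss,grsst}. The second is that the KK towers on 7-branes combine into the alternating traces of analytic torsion \cite{rs}, as is familiar from gauge threshold corrections \cite{dw}.

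Section \ref{sec2} fixes our conventions and assumptions. Sections \ref{sec3} and \ref{sec4} contain the main results: the formula for $\delta K$, its divergences, the scalar potential and three examples. Appendix \ref{appA} tests the normalisation against known results, and Appendix \ref{appB} contains the heat kernel calculations.

\section{Effective Action for Type IIB Orientifolds}
\label{sec2}

\subsection{Tree-level Action}

Let $X$ be a smooth compact Calabi-Yau three-fold with $h^{1,0}=h^{2,0}=0$, Ricci-flat K\"ahler form $J$ and holomorphic form $\Omega$. Let $\sigma$ be a holomorphic isometric involution with $\sigma^*\Omega=-\Omega$. Its fixed surfaces are O7-planes and its isolated fixed points are O3-planes. The orientifold operator $P$ acts as $\sigma^*$ on the metric, the axio-dilaton and $C_4$, and as $-\sigma^*$ on $B_2$ and $C_2$.

We measure lengths and KK masses in the ten-dimensional Einstein frame, in units of $2\pi\sqrt{\alpha'}$. The 2-cycle volumes are $t^i$ and the volume of $X/\sigma$ is $\V$. Then
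\begin{equation}
M_P^2=4\pi\V, \label{planck}
\end{equation}
and the string scale squared is of order $g_s^{1/2}$. We quote $K$, $V$ and $m_{3/2}^2=e^K|W_0|^2$ in Planck units.

The K\"ahler moduli enter the tree-level action through $K=-2\ln\V$. Fluxes generate a superpotential $W_0$ independent of them, and the potential vanishes once the dilaton and complex structure moduli are at their minimum. A correction $\delta K$ that is independent of the axions produces, at first order \cite{ccq},
\begin{equation}
\delta V=-\tfrac14\,m_{3/2}^2\,\D(\D+2)\,\delta K,\qquad \D=t^i\frac{\partial}{\partial t^i}. \label{first}
\end{equation}
Derivatives with respect to the other moduli do not appear because their tree-level F-terms vanish. Throughout, `degree' means degree of homogeneity in the $t^i$. The extended no-scale structure is the vanishing of (\ref{first}) in degree $-2$.

\subsection{Perturbative Corrections}
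\label{sec2.2}

The $\alpha'^3$ correction \cite{bbhl} is proportional to $g_s^{-3/2}/\V$ and has degree $-3$. The BHP conjecture adds terms of degree $-2$ and $-4$,
\begin{equation}
\delta K^{KK}\sim\sum_a \frac{g_s\,\mathcal C^{KK}_a\,t_a^{\perp}}{\V},\qquad
\delta K^{W}\sim\sum_b\frac{\mathcal C^W_b}{t_b^{\cap}\,\V}. \label{bhp}
\end{equation}
Here $t^\perp_a$ is linear in the $t^i$, $t_b^\cap$ is the area of a curve where 7-branes intersect, and the $\mathcal C$'s are unknown functions of the complex structure.

A string one-loop amplitude contains three effects \cite{ghsv}: loops of KK modes, finite local operators from string-scale physics, and tree-level exchange of bulk fields between sources. We compute the first, under the following assumptions.

\begin{enumerate}
\item We work at leading order in $g_s$ and in the inverse volume. Warping, 3-form fluxes and brane-bulk mixing then do not affect the KK masses. The bulk modes are those of two-derivative IIB supergravity on $X$.

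\item The D7-branes are described by their usual field theories \cite{bhv}. A stack on a smooth divisor $\Sigma_a$ carries eight-dimensional super Yang-Mills theory with group $G_a$, a Hermitian Yang-Mills connection and no Higgs vev. A smooth matter curve $C_b$ carries hypermultiplets, without vevs, in a Hermitian bundle $\mathcal R_b$. Each object is counted once together with its image. If $\sigma$ maps a cycle to itself without fixing it pointwise, only the $P$-invariant modes are kept.

\item As in the supergraph calculations of \cite{gru,grsst}, the quadratic fluctuations can be written in $N=1$ superspace, with the moduli as background chiral superfields. We use only the existence of such a description, and we do not construct it for ten-dimensional supergravity.
\end{enumerate}

\section{General Analysis of the Kaluza-Klein Loops}
\label{sec3}

For a Hermitian holomorphic bundle $\mathcal E$ on a K\"ahler manifold $M$, let $\Delta=2(\bar\partial\bar\partial^\dagger+\bar\partial^\dagger\bar\partial)$. We define
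\begin{equation}
\theta_{pq}(M,\mathcal E)=\Tr'_{\Omega^{p,q}(M,\mathcal E)}\,e^{-s\Delta},\qquad
\theta^\sigma_{pq}=\Tr'_{\Omega^{p,q}(X)}\,\sigma^*e^{-s\Delta},
\end{equation}
where the prime omits zero modes. A hat, as in $\hat\theta_{pq}$, will mean that they are included. Our first result is the following.

\begin{quotation}
\noindent\textit{Under the assumptions of Section \ref{sec2.2}, and with a proper-time cut-off $\epsilon$, the KK modes correct the K\"ahler potential at one loop by}
\begin{equation}
\delta K=-\frac{1}{128\pi^3\V}\int_\epsilon^\infty\frac{ds}{s^2}\,I(s), \label{main}
\end{equation}
\textit{where}
\begin{align}
I(s)={}&-2\big(\theta^\sigma_{11}-\theta^\sigma_{00}\big)
+2\sum_a\big(\theta_{02}-\theta_{00}\big)(\Sigma_a,\mathrm{ad}\,G_a)\notag\\
&+2\sum_b\theta_{00}\big(C_b,K_{C_b}^{1/2}\otimes\mathcal R_b\big). \label{index}
\end{align}
\end{quotation}

Here $\mathrm{ad}\,G_a$ is the complexified adjoint bundle and $K_C$ is the canonical bundle of $C$. We first find the contribution of one multiplet, and then count the multiplets in the bulk and on the branes.

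\subsection{Massive Multiplets of Arbitrary Superspin}

The K\"ahler potential is the part of the effective action in which no derivative acts on the background superfields. We may therefore take the moduli and the conformal compensator $\phi$ to be constant. We use unitary gauge for the massive multiplets. Their quadratic action then defines an operator $\mathcal O$ commuting with the super-Poincar\'e algebra, and
\begin{equation}
M_P^2\,\delta K=-\frac12\int\frac{d^4p}{(2\pi)^4}\;\str\Big[\ln\mathcal O(p)\,\delta^4(\theta-\theta')\Big]_{\theta'=\theta}. \label{det}
\end{equation}
The momentum is Euclidean, and the supertrace runs over the graded space $\mathcal H$ of Lorentz and flavour indices. The left-hand side is the variation of the supergravity Lagrangian $-3|\phi|^2e^{-K/3}$, since $M_P^2=|\phi|^2e^{-K/3}$.

For $p\neq0$ the derivatives $D_\alpha,\bar D_{\dot\alpha}$ generate a Clifford algebra with four generators. Under the $SU(2)$ fixing $p$, its irreducible module $\mathcal S$ consists of two even singlets and an odd doublet. Since $\mathcal O$ commutes with the supercharges, it is a matrix with entries in this algebra and acts on $\mathcal H\otimes\mathcal S$.

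Consider the two linear functionals $A\mapsto A\,\delta^4(\theta-\theta')|_{\theta'=\theta}$ and $A\mapsto\str_{\mathcal S}A$ on the algebra. Both vanish on products of fewer than four derivatives, so they are proportional. On the chiral projector $\bar D^2D^2/16\Box$, which selects one even singlet, they take the values $-1/p^2$ and $1$. Hence (\ref{det}) becomes
\begin{equation}
M_P^2\,\delta K=\frac12\int\frac{d^4p}{(2\pi)^4}\,\frac1{p^2}\,\str_{\mathcal H\otimes\mathcal S}\ln\mathcal O(p).
\end{equation}

The $SU(2)$ spin on $\mathcal H\otimes\mathcal S$ is the superspin $Y$, and by spin-statistics the grading is $(-1)^{2Y}$. Schur's lemma gives $\mathcal O=\bigoplus_Y\mathbf 1_{2Y+1}\otimes\mathcal O_Y$, so that
\begin{equation}
\str\ln\mathcal O=\sum_Y w_Y\ln\det\mathcal O_Y,\qquad w_Y=(-1)^{2Y}(2Y+1).
\end{equation}
The zeros of $\det\mathcal O_Y$ at $p^2\neq0$ are the mass shells of the physical multiplets of superspin $Y$. The determinant therefore equals $\prod(p^2+m^2)$, up to a $p$-independent factor and a power of $p^2$. These extra factors, like the massless multiplets, give only scaleless integrals, which we drop. We now use
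\begin{equation}
\ln(p^2+m^2)\to-\int_\epsilon^\infty\frac{ds}{s}\,e^{-s(p^2+m^2)},\qquad
\int\frac{d^4p}{(2\pi)^4}\frac{e^{-sp^2}}{p^2}=\frac1{16\pi^2s},
\end{equation}
and obtain
\begin{equation}
\delta K=-\frac1{32\pi^2M_P^2}\int_\epsilon^\infty\frac{ds}{s^2}\,I(s),\qquad I(s)=\sum_{\rm multiplets}w_Y\,e^{-sm^2}. \label{superspin}
\end{equation}
With (\ref{planck}) this has the form (\ref{main}).

The weights are $1,-2,3,-4$ for massive chiral, vector, gravitino and graviton multiplets. The first two agree with the standard one-loop K\"ahler potential \cite{gru,brignole}. The other two are checked in Appendix \ref{appA}.

It is convenient to write $w_Y$ as a helicity supertrace (see \cite{kiritsis} for these objects). The helicities $h$ in a massive multiplet obey
\begin{equation}
\sum(-1)^{2h}y^{2h}=(-1)^{2Y}\big(y^{2Y}+y^{2Y-2}+\dots+y^{-2Y}\big)\big(2-y-y^{-1}\big). \label{char}
\end{equation}
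Applying $(y\partial_y)^2$ at $y=1$ gives
\begin{equation}
w_Y=-2\sum(-1)^{2h}h^2. \label{hel}
\end{equation}

\subsection{Bulk Modes}

By (\ref{hel}), the bulk contribution is a trace over the massive states of IIB supergravity on $X$ with the orientifold projector inserted,
\begin{equation}
I_{\rm bulk}=-2\,\Tr'\Big[\frac{1+P}{2}\,(-1)^{2h}h^2e^{-sm^2}\Big].
\end{equation}
The term without $P$ vanishes. Indeed, $X$ has no Killing vectors and supergravity modes carry no RR charge, so the unprojected states have no central charge. They form long $N=2$ multiplets, whose character contains the last factor of (\ref{char}) twice. In the term with $P$ the fermions drop out, because $P$ exchanges the NS-R and R-NS fields.

Only bosons of non-zero helicity remain. In light-cone gauge they follow from decomposing $SO(8)$ tensors under $SO(2)\times SO(6)$:
\begin{center}
\begin{tabular}{|c|c|c|c|}
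\hline
field & helicity & internal wavefunction & $P$\\ \hline
$g_{\mu\nu}$ & $\pm2$ & function & $\sigma^*$\\
$g_{\mu m}$ & $\pm1$ & 1-form & $\sigma^*$\\
$B_{\mu m},\ C_{\mu m}$ & $\pm1$ & 1-form & $-\sigma^*$\\
$C_{\mu mnp}$ & $\pm1$ & 3-form with $*=\pm i$ & $\sigma^*$\\ \hline
\end{tabular}
\end{center}
In the last row self-duality correlates the two signs, so the two helicities together contain each 3-form once. As $X$ is Ricci-flat, the mass operator in every row is the Hodge Laplacian. Writing $\theta^\sigma_k$ for the trace over $k$-forms, we get
\begin{equation}
I_{\rm bulk}=-\big(8\theta^\sigma_0-2\theta^\sigma_1+\theta^\sigma_3\big). \label{bulk1}
\end{equation}

We now simplify this with Hodge theory. Complex conjugation and the Hodge star give $\theta^\sigma_{pq}=\theta^\sigma_{qp}=\theta^\sigma_{3-q,3-p}$. Wedging with the parallel, $\sigma$-odd form $\bar\Omega$ gives $\theta^\sigma_{p3}=-\theta^\sigma_{p0}$. In particular $\theta^\sigma_{02}=\theta^\sigma_{13}=-\theta^\sigma_{01}$. The Dolbeault complex is exact on non-zero modes, so $\sum_q(-1)^q\theta^\sigma_{pq}=0$. For $p=0$ and $p=1$ this yields
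\begin{equation}
\theta^\sigma_{01}=\theta^\sigma_{00},\qquad \theta^\sigma_{12}=\theta^\sigma_{11}-2\theta^\sigma_{00}.
\end{equation}
Thus $\theta_1^\sigma=2\theta^\sigma_{00}$ and $\theta^\sigma_3=2\theta^\sigma_{11}-6\theta^\sigma_{00}$, and (\ref{bulk1}) reduces to
\begin{equation}
I_{\rm bulk}=-2\big(\theta^\sigma_{11}-\theta^\sigma_{00}\big). \label{bulk}
\end{equation}
The bracket is the trace over primitive $(1,1)$-forms. The whole closed string KK loop is therefore fixed by the difference between their $\sigma$-even and $\sigma$-odd spectra.

\subsection{Brane Modes}

The gauge theory on $\Sigma$ contains a vector superfield that is a function on $\Sigma$, a chiral $(0,1)$-form $A$ and a chiral $(2,0)$-form $\Phi$, all in the adjoint. The quadratic superpotential is proportional to $\int\tr\,\Phi\wedge\bar\partial A$ \cite{bhv}. Each non-zero mode of $\Delta$ on functions gives a massive vector multiplet, which absorbs a $\bar\partial$-exact mode of $A$ and has weight $-2$. Each non-zero mode on $(0,2)$-forms pairs a co-exact mode of $A$ with a mode of $\Phi$, for a total weight $+2$. This is the second term of (\ref{index}).

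On a curve $C$ there are chiral superfields $Q$ and $\tilde Q$ in $K_C^{1/2}\otimes\mathcal R$ and $K_C^{1/2}\otimes\mathcal R^*$, with superpotential proportional to $\int\tilde Q\,\bar\partial Q$. Each non-zero mode of $Q$ gives two massive chiral multiplets. This is the last term of (\ref{index}), which completes the derivation.

Each of the three terms is $\pm2\sum_q(-1)^qq\,\theta_q$ for a Dolbeault complex, the bulk one being $\Omega^{1,\bullet}(X)$. Integrated against $ds/s$ they would give Ray-Singer torsions \cite{rs}. The K\"ahler potential is the integral against $ds/s^2$. The same measure multiplies the worldsheet index in the Einstein-Hilbert term of \cite{kim1}.

\section{Extended No-Scale Structure}
\label{sec4}

Heat traces on divisors normally grow as $1/s^2$ at small $s$. In (\ref{main}) such a term would give a correction of degree $-1$, which would survive in (\ref{first}) and dominate the $\alpha'^3$ potential. We now show that it is absent.

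\begin{quotation}
\noindent\textit{As $s\to0$,}
\begin{equation}
I(s)=\frac{b_{-1}}{s}+b_0+b_1s+\mathcal O(s^2), \label{exp}
\end{equation}
\textit{where $b_k$ has degree $-k$ and $b_{-1}$ is linear in the $t^i$. If every $\Sigma_a$ and $C_b$ is either fixed pointwise by $\sigma$ or distinct from its image, then}
\begin{equation}
b_{-1}=\frac{1}{4\pi}\,J\cdot\Big(2\sum_{O}O^2+\sum_a\dim G_a\,\Sigma_a^2+2\sum_b{\rm rk}\,\mathcal R_b\,C_b\Big), \label{bm1}
\end{equation}
\textit{where $O$ runs over the O7-planes and intersections are taken in $X$. If there are no O7-planes or D7-branes, then $b_{-1}=b_1=0$.}
\end{quotation}

Cancellations of this kind are known in the theory of analytic torsion \cite{bgs}. We give a direct proof. Under $t^i\to rt^i$ all eigenvalues are divided by $r$, so $I(s)\to I(s/r)$. This fixes the degrees. Zero modes affect only $b_0$.

We begin with the branes, using the standard expansion (\ref{gilkey}). On a surface $\Sigma$ with scalar curvature $R$, the Hermitian Yang-Mills equation gives $\Delta=\nabla^\dagger\nabla$ on adjoint functions and $\Delta=\nabla^\dagger\nabla+R/2$ on adjoint $(0,2)$-forms. The two bundles have the same rank, so the $1/s^2$ terms cancel. By adjunction,
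\begin{equation}
\int_\Sigma R=4\pi\,c_1(\Sigma)\cdot J=-4\pi\,\Sigma^2\cdot J. \label{adj}
\end{equation}
The $1/s$ coefficient of $2(\theta_{02}-\theta_{00})$ is therefore $-\dim G\int R/16\pi^2=\dim G\,\Sigma^2\cdot J/4\pi$. For a curve the $1/s$ coefficient is the leading one, $2\,{\rm rk}\,\mathcal R\,C\cdot J/4\pi$.

For the bulk we need the equivariant expansion \cite{donnelly}. Let $\Delta=\nabla^\dagger\nabla-E$, and let $\sigma$ be an isometric involution that preserves $\nabla$ and $E$. Then
\begin{equation}
\Tr\,\sigma e^{-s\Delta}\sim\sum_F\frac{2^{-{\rm codim}F}}{(4\pi s)^{\dim F/2}}\int_F\Big[\tr\,\sigma+s\big(\tr\,\sigma E+c_F\,\tr\,\sigma\big)+\dots\Big]. \label{donn}
\end{equation}
The sum is over the fixed components $F$, dimensions are real, and the bracket is a series in integer powers of $s$. The scalar $c_F$ is linear in the Riemann tensor and invariant under $O(\dim F)\times O({\rm codim}F)$. We apply this to primitive $(1,1)$-forms. Here $E$ is twice the curvature operator, which vanishes on all other 2-forms because the holonomy lies in $SU(3)$.

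On an O7-plane $\sigma$ has holomorphic eigenvalues $(1,1,-1)$, so $\tr\,\sigma=|1+1-1|^2-1=0$. This removes both the $1/s^2$ term and $c_F$. In a real orthonormal frame where $\sigma$ has eigenvalues $\sigma_i$,
\begin{equation}
\tr\,\sigma E=2\sum_{i<j}\sigma_i\sigma_jR_{ijij}.
\end{equation}
The surface $O$ is totally geodesic, so the sectional curvatures of its tangent planes sum to $R_O/2$. Ricci-flatness then makes the mixed ones sum to $-R_O$, and makes the normal one equal to $R_O/2$. Hence $\tr\,\sigma E=4R_O$. With (\ref{bulk}) and (\ref{adj}) this gives the first term of (\ref{bm1}).

At an O3-plane the expansion starts at order $s^0$, and $\sigma$ acts trivially on 2-forms. The order $s$ term is then a multiple of the scalar curvature of $X$, which is zero. This proves the last claim.

Finally, if $\sigma$ acts non-trivially on a wrapped cycle, the projection adds a trace with $P$ inserted. The fixed set on that cycle consists of complex curves and points. By (\ref{donn}) the extra trace is at most of order $1/s$, with a coefficient proportional to the areas of these curves, which are linear in the $t^i$. This completes the proof.

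\subsection{General Formula for the Scalar Potential}

Let us introduce the zeta function of the spectrum,
\begin{equation}
Z(z)=\sum w_Y\,(m^2)^{-z}=\frac1{\Gamma(z)}\int_0^\infty ds\,s^{z-1}I(s),
\end{equation}
continued analytically from large ${\rm Re}\,z$. By (\ref{exp}),
\begin{equation}
\int_\epsilon^\infty\frac{ds}{s^2}I(s)=\frac{b_{-1}}{2\epsilon^2}+\frac{b_0}{\epsilon}-b_1\ln\epsilon+F_0+\mathcal O(\epsilon)
\end{equation}
for some $\epsilon$-independent $F_0$. At $z=-1+x$ the Mellin integral equals $b_1/x+F_0+\mathcal O(x)$, while $1/\Gamma(z)=-x-(\gamma-1)x^2+\dots$, with $\gamma$ Euler's constant. It follows that
\begin{equation}
Z(-1)=-b_1,\qquad Z'(-1)=-F_0+(1-\gamma)b_1 .
\end{equation}
Setting $\Lambda^2=e^{1-\gamma}/\epsilon$ and dropping terms of degree $-5$ and lower, we obtain
\begin{equation}
\boxed{\;\delta K=\frac{1}{128\pi^3\V}\Big[-\frac{b_{-1}}{2\epsilon^2}-\frac{b_0}{\epsilon}+Z'(-1)+Z(-1)\ln\Lambda^2\Big].\;} \label{K}
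\end{equation}

The physical cut-off is the string scale, $1/\epsilon\sim g_s^{1/2}$, which is independent of the $t^i$. The first term is then of the form $g_st^i/\V$. This is the KK-type term of (\ref{bhp}), including its power of the dilaton. It has degree $-2$ and is annihilated by (\ref{first}). The second term has the degree of the $\alpha'^3$ correction and is smaller by $g_s^2$.

Under $t^i\to rt^i$ we have $Z(z)\to r^zZ(z)$. The last two terms of (\ref{K}) therefore scale as $r^{-4}(A+B\ln r)$, with $B=Z(-1)/128\pi^3\V$. At $r=1$ the operator $\D(\D+2)$ sends this to $8A-6B$. We conclude that
\begin{equation}
\boxed{\;\delta V=\frac{m_{3/2}^2}{64\pi^3\V}\Big[\frac{3b_0}{8\epsilon}-Z'(-1)-Z(-1)\Big(\ln\Lambda^2-\frac34\Big)\Big].\;} \label{V}
\end{equation}

For KK loops this replaces the term $-2m_{3/2}^2\delta K^W$ of the CCQ formula, whose coefficients were unknown. The other term of that formula is quadratic in $\delta K^{KK}$. It has the same degree as the $Z$ terms in (\ref{V}) but is suppressed by $g_s^2$.

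Replacing the sharp cut-off by a smooth function of $s/\epsilon$ changes the numerical factors in front of $b_{-1}$ and $b_0$ and rescales $\Lambda$. The quantities $Z(-1)$ and $Z'(-1)$ are unaffected. For orientifolds with only O3-planes $Z(-1)=0$, and the degree $-4$ correction is simply $Z'(-1)/128\pi^3\V$, with no dependence on the cut-off.

\subsection{Field Theory Interpretation}

CCQ estimated the potential from the Coleman-Weinberg term $\Lambda^2\,{\rm STr}M^2$, taking ${\rm STr}M^2\sim m_{3/2}^2$ and choosing a KK scale as the cut-off for each brane. With units restored, the $Z$ terms of (\ref{V}) read
\begin{equation}
\delta V=\frac{m_{3/2}^2}{16\pi^2}\sum(-1)^{2Y}(2Y+1)\,m^2\Big(\ln\frac{m^2}{\Lambda^2}+\frac34\Big),
\end{equation}
where the sum is zeta-regularised. This is the precise form of their estimate, and it requires no choice of KK scale.

The finite part of (\ref{K}) has the scaling found in \cite{hg}, while the larger BHP scaling appears as a local divergence. That reconciliation of the two was proposed in \cite{ghsv} on the basis of power counting. Here both terms come from the single integral (\ref{main}).

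\subsection{Examples}

In this subsection we display only the $Z$ terms of (\ref{K}) and (\ref{V}).

\subsubsection{Case 1: Matter Curves}

Consider first one hypermultiplet on a flat torus $\mathbb C/\Gamma$ with area $t$, complex structure $u=u_1+iu_2$ and Wilson line $a$. The method of images gives
\begin{equation}
\hat\theta_{00}=\frac{t}{4\pi s}\sum_{v\in\Gamma}e^{ia\cdot v}e^{-|v|^2/4s},\qquad
\int_0^\infty\frac{ds}{s^2}\,\frac{t}{4\pi s}\,e^{-|v|^2/4s}=\frac{4t}{\pi|v|^4}\quad(v\neq0). \label{images}
\end{equation}
The term $v=0$ is the divergence $b_{-1}$. The others give
\begin{equation}
\delta K=-\frac{E_2(a,u)}{16\pi^4\,t\,\V},\qquad E_2(a,u)=\sum_{(k,l)\neq(0,0)}\frac{u_2^2\,e^{ia\cdot v_{kl}}}{|k+lu|^4},
\end{equation}
where $v_{kl}=\sqrt{t/u_2}\,(k+lu)$. This is the Eisenstein series of the string calculation \cite{bhk}, with the volume dependence of its winding term. We have not compared the multiplicities of the particular orbifolds considered there.

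Now let $C$ have area $t$, Gauss curvature $\kappa$ and magnetic field $f$, normalised so that $\int\tr f=2\pi\deg\mathcal R$. Equation (\ref{curvecoef}) gives
\begin{equation}
Z_C(-1)=\frac1{2\pi}\int_C\tr\Big(\frac{\kappa^2}{60}-\frac{f^2}{3}\Big).
\end{equation}
For $f=0$, the Cauchy-Schwarz inequality and the Gauss-Bonnet theorem imply
\begin{equation}
Z_C(-1)\ \geq\ \frac{\pi\,{\rm rk}\,\mathcal R\;\chi(C)^2}{30\,t}.
\end{equation}
This bound needs no knowledge of the Calabi-Yau metric. An unmagnetised matter curve contributes a logarithm, with negative sign in $\delta V$, unless it is flat. The toroidal models behind (\ref{bhp}) are thus the exceptional case.

\subsubsection{Case 2: Del Pezzo Divisors and $\mathbb CP^4_{[1,1,1,6,9]}$}

For a stack with flat adjoint bundle on any K\"ahler surface, we show in Appendix \ref{appB} that
\begin{equation}
Z_\Sigma(-1)=\frac{\dim G}{2880\pi^2}\int_\Sigma\Big(2R^3-8R|\Ric|^2+R|\Riem|^2+2R_{ijkl}\rho_{ij}\rho_{kl}\Big), \label{surface}
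\end{equation}
where $\rho$ is the Ricci form of the induced metric.

Suppose this metric is K\"ahler-Einstein, with volume $\tau$. Then $|\Ric|^2=R^2/4$ and $R_{ijkl}\rho_{ij}\rho_{kl}=R^3/8$. Moreover $\int|\Riem|^2=32\pi^2c_2$ and $R^2\tau=32\pi^2c_1^2$. A del Pezzo surface of degree $d$ has $c_1^2=d$ and $c_2=12-d$, so
\begin{equation}
Z_\Sigma(-1)=\frac{\dim G}{90}\,R\Big(c_2+\frac{c_1^2}{4}\Big)=\frac{\pi\dim G}{30}\,(16-d)\sqrt{\frac{2d}{\tau}}. \label{dp}
\end{equation}

The small cycle of the hypersurface in $\mathbb CP^4_{[1,1,1,6,9]}$ is a $\mathbb CP^2$, with $d=9$. When its volume $\tau_s$ is much smaller than $\V^{2/3}$, the metric near it approaches Calabi's metric on $\mathcal O(-3)$ \cite{calabi,joyce}, which restricts to the Fubini-Study metric. In this limit the gauge theory on the small cycle contributes
\begin{equation}
\delta V=-\frac{7\dim G}{320\pi^2}\,\frac{m_{3/2}^2}{\V\sqrt{2\tau_s}}\Big[\ln\big(\Lambda^2\sqrt{\tau_s}\big)+{\rm const}\Big].
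\end{equation}
In \cite{ccq} this model has no winding term, and its leading loop potential is of order $g_s^2m_{3/2}^2/\V\sqrt{\tau_s}$. The term above lacks the factor $g_s^2$ and is enhanced by a logarithm, as \cite{ghsv} anticipated. If the stack lies on an O7-plane, the bulk modes can add a term of the same form, which we have not evaluated.

\subsubsection{Case 3: The Enriques Calabi-Yau}

Our last example is smooth and compact, and its bulk trace can be found exactly. Take the K3 surface $w^2=F(x,y)$, where $F$ is a generic polynomial of bidegree $(4,4)$ on $\mathbb CP^1\times\mathbb CP^1$ invariant under $(x,y)\to(-x,-y)$. It has the commuting involutions
\begin{equation}
\alpha:(x,y,w)\to(x,y,-w),\qquad \iota:(x,y,w)\to(-x,-y,-w).
\end{equation}
Both reverse the holomorphic 2-form. The map $\alpha$ fixes a curve $C$ with $\chi(C)=-16$, the map $\iota$ acts freely, and $\alpha\iota$ has eight fixed points. We choose any Ricci-flat K\"ahler metric invariant under both. With $T^2=\mathbb C/\Gamma$ as in Case 1, define
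\begin{equation}
X=(K3\times T^2)/g,\qquad g=(\iota,\,z\to-z),\qquad\sigma=(\alpha,\,z\to z+v_0),\qquad 2v_0\in\Gamma.
\end{equation}
This is the Enriques Calabi-Yau \cite{fhsv}, an orientifold of which was studied in \cite{grimm}.

A trace over $X$ with $\sigma$ inserted is the average of the traces over $K3\times T^2$ with $\sigma$ and $\sigma g$ inserted. Let either map multiply the K3 2-form by $\eta$, and hence $dz$ by $-\eta$. Decomposing forms on the product gives
\begin{equation}
\hat\theta_{11}-\hat\theta_{00}=\big(\hat\theta^{K3}_{11}-2\eta\,\hat\theta^{K3}_{01}\big)\,\hat\theta^{T^2}_{00},
\end{equation}
where every trace contains the map.

On the non-zero modes of K3 we have $\theta_{02}=\eta\theta_{00}$ and $\theta_{12}=\theta_{10}=\theta_{01}$. Exactness then gives $\theta_{01}=(1+\eta)\theta_{00}$ and $\theta_{11}=2\theta_{01}$. These modes contribute $2(1-\eta^2)\theta_{00}=0$ to the bracket, so the unknown K3 spectrum drops out.

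What remains is the trace of the map on $H^{1,1}(K3)$. For $\alpha$ it equals $\chi(C)=-16$ by the Lefschetz formula. For $\sigma g$ the torus trace equals $1$, so this term is independent of $s$. Since $I_{\rm bulk}\to0$ at large $s$, we find
\begin{equation}
I_{\rm bulk}(s)=16\Big(\frac{t}{4\pi s}\sum_{v\in\Gamma+v_0}e^{-|v|^2/4s}-1\Big). \label{enr}
\end{equation}
There are two choices of $v_0$.

\paragraph{Only O3-planes.}
If $v_0\notin\Gamma$, the fixed set of $\sigma$ in $X$ consists of $8\cdot4/2=16$ points. There are no O7-planes or D7-branes, and (\ref{enr}) is all of $I(s)$. Taking $v_0$ to be half of the first period and using (\ref{images}), we obtain
\begin{equation}
\delta K=-\frac{1}{2\pi^4\,t\,\V}\sum_{k,l\in\mathbb Z}\frac{u_2^2}{|k+\frac12+lu|^4},\qquad \delta V=-2\,m_{3/2}^2\,\delta K .
\end{equation}
Here $\delta K$ is strictly negative for every $u$. The BHP rule ties the degree $-4$ term to 7-brane intersections and predicts none in this model, so it misses the entire finite part of the KK loop.

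\paragraph{An O7-plane.}
If $v_0=0$, there is in addition an O7-plane on $\Sigma=(C\times T^2)/g$, on which we place an $SO(8)$ stack. By (\ref{enr}) the bulk has $b_1=0$, so the total logarithm comes from the stack.

We switch on a line bundle $L$ in $SO(2)\subset SO(8)$, with constant magnetic field $f=2\pi n/t$ on $T^2$ and $-f$ on $C$. This solves the Hermitian Yang-Mills equation. An example is the $g$-invariant bundle of degree $n=1$ on $T^2$ and degree $-2$ on $C$, when $C$ has area $2t$. The adjoint bundle is $\mathcal O^{\oplus16}\oplus(L\oplus L^{-1})^{\oplus6}$. Since $g$ acts freely, $b_1$ is half its value on $C\times T^2$.

On each factor $\hat\theta_{00}-\hat\theta_{01}$ is the index of $\bar\partial$. For any product line bundle this gives
\begin{equation}
\hat\theta_{02}-\hat\theta_{00}=-{\rm ind}_{T^2}\,\hat\theta^C_{00}-{\rm ind}_C\,\hat\theta^{T^2}_{00}+{\rm const}.
\end{equation}
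By (\ref{curvecoef}), the order $s$ coefficient of $\hat\theta_{00}$ for a line bundle with field $f$ on a curve is $\frac1{4\pi}\int[\frac13(f+\frac\kappa2)^2-\frac{\kappa^2}{60}]$. The trivial bundle therefore contributes nothing at order $s$, while $L\oplus L^{-1}$ contributes
\begin{equation}
\frac{nf\,\chi(C)}{3}-\frac{\chi(C)\,tf^2}{12\pi}=\frac{\pi n^2\chi(C)}{3t}.
\end{equation}
Multiplying by $2\cdot6\cdot\frac12$ gives $b_1$, and hence
\begin{equation}
Z(-1)=\frac{32\pi n^2}{t},\qquad \delta K\supset\frac{n^2}{4\pi^2\,t\,\V}\ln(\Lambda^2t).
\end{equation}
This includes all open and closed string KK modes. The logarithmic divergence suggested in \cite{ghsv} is therefore present in a complete model and does not cancel between sectors.

\section{Conclusions}

We have computed the KK loop correction to the K\"ahler potential of a general smooth Calabi-Yau orientifold, together with the scalar potential it induces. The results are (\ref{index}), (\ref{K}) and (\ref{V}). For these loops the extended no-scale structure follows from the absence of a $1/s^2$ term in $I(s)$ and the linearity of the $1/s$ term. The degree $-4$ part of the BHP conjecture needs two changes: it carries a logarithm on curved cycles, and it can be present without any 7-branes.

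The scope of the result is limited in three ways. First, it is a supergravity calculation under the assumptions of Section \ref{sec2.2}. The full string amplitude also contains finite local operators and tree-level exchange. The former fix the coefficients of the power divergences and the constant accompanying the logarithm. The latter can produce further logarithms in two transverse dimensions \cite{acl}. Second, the bulk contribution to $Z(-1)$ at a general curved O7-plane is a local integral determined by (\ref{donn}), but we have not reduced it to curvature invariants. Third, on a generic three-fold $Z'(-1)$ depends on the spectrum of the Ricci-flat metric, which is not known analytically. The formula turns the corresponding coefficients of the models in \cite{fibre,blowup,glw} into a definite eigenvalue problem for $(1,1)$-forms and brane fields.

\appendix

\section{Checks of the General Formula}
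\label{appA}

For a circle of radius $L$, Poisson resummation gives the finite part
\begin{equation}
\int\frac{ds}{s^2}\sum_{n\neq0}e^{-sn^2/L^2}\ \to\ \frac{\zeta(3)}{\pi^2L^2}.
\end{equation}

\begin{enumerate}
\item \textit{Supergravity on $S^1/\mathbb Z_2$.} There is one $Y=3/2$ multiplet for each $n>0$. Equation (\ref{superspin}) gives $M_P^2\,\delta K=\zeta(3)/[4\pi^2(2\pi L)^2]$, in agreement with \cite{rss}.

\item \textit{Long $N=2$ multiplets.} The long vector, gravitino and graviton multiplets have total weights $-2+2$, $3-4+1$ and $-4+6-2$. All three vanish, as expected for multiplets that do not renormalise the two-derivative action.

\item \textit{M-theory on $X\times S^1$.} For each $n\neq0$, the $h^{2,1}+1$ hypermultiplets, the $h^{1,1}-1$ vector multiplets and the gravity multiplet have total weight $2(h^{2,1}+1)-2(h^{1,1}-1)-4=-\chi(X)$. In type IIA variables $L^2M_P^2=\V_s/\pi$, where $\V_s$ is the string frame volume. Hence $\delta K=\chi\zeta(3)/32\pi^3\V_s$. This is the first-order term of the known K\"ahler potential $-\ln[\V_s-\chi\zeta(3)/4(2\pi)^3]$ \cite{cdgp}, whose origin in a loop of KK modes is explained in \cite{gv}.

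\item \textit{Six-dimensional anomalies.} Take Case 3 with $v_0=0$, without flux and before dividing by $g$. This is a six-dimensional model with $n_T=1$ tensor multiplets, compactified on $T^2$. A momentum mode of a hyper, vector, tensor or gravity multiplet has weight $2$, $-2$, $-2$ or $-6$ respectively. The anomaly condition $n_H-n_V=273-29n_T$ then requires a total weight $2(n_H-n_V-n_T-3)=480$. In (\ref{index}) the bulk gives $-2\chi(C)=32$ and the $SO(8)$ stack gives $-28\chi(C)=448$. Their sum is $480$, which tests the sign and size of (\ref{bulk}).
\end{enumerate}

\section{Heat Kernel Coefficients}
\label{appB}

Let $\Delta=\nabla^\dagger\nabla-E$ act on a bundle with curvature $\mathcal F_{ij}$ over a closed manifold of real dimension $n$. We take $R_{1212}=1$ on the unit sphere. Then \cite{gilkey,vass}
\begin{align}
\Tr\,e^{-s\Delta}&\sim\frac1{(4\pi s)^{n/2}}\int\tr\Big[1+s\Big(E+\frac R6\Big)+s^2a_2+s^3a_3+\dots\Big], \label{gilkey}\\
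a_2&=\frac12\Big(E+\frac R6\Big)^2+\frac1{12}\mathcal F_{ij}\mathcal F_{ij}+\frac1{180}\big(|\Riem|^2-|\Ric|^2\big).
\end{align}
For a line bundle, and after integration by parts, the terms of $a_3$ containing $E$ or $\mathcal F$ are
\begin{align}
360\,a_3\supset{}&-4\mathcal F_{ij;k}\mathcal F_{ij;k}+2\mathcal F_{ij;j}\mathcal F_{ik;k}+6R_{ijkl}\mathcal F_{ij}\mathcal F_{kl}-4R_{jk}\mathcal F_{jl}\mathcal F_{kl}\notag\\
&+(5R+30E)\mathcal F_{ij}\mathcal F_{ij}-30|\nabla E|^2-12\nabla R\cdot\nabla E\notag\\
&+60E^3+30E^2R+E\big(5R^2-2|\Ric|^2+2|\Riem|^2\big). \label{a3}
\end{align}

\paragraph{Curves.}
On $K_C^{1/2}\otimes\mathcal R$ we have $E=f-\kappa/2$ and $\mathcal F_{ij}\mathcal F_{ij}=-2(f-\kappa/2)^2$. Also $R=2\kappa$ and $|\Riem|^2-|\Ric|^2=2\kappa^2$. The order $s$ coefficient of $\theta_{00}$ is therefore
\begin{equation}
\frac1{4\pi}\int\tr\Big[\frac12\Big(f-\frac\kappa6\Big)^2-\frac16\Big(f-\frac\kappa2\Big)^2+\frac{\kappa^2}{90}\Big]
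=\frac1{4\pi}\int\tr\Big(\frac{f^2}3-\frac{\kappa^2}{60}\Big). \label{curvecoef}
\end{equation}

\paragraph{Surfaces.}
On $(0,2)$-forms $E=-R/2$ and $\mathcal F=\pm i\rho$, while both vanish on functions. The terms omitted from (\ref{a3}) thus cancel in $\theta_{02}-\theta_{00}$. Write $\mathcal Q=R_{ijkl}\rho_{ij}\rho_{kl}$. Using $\rho_{ij}\rho_{ij}=|\Ric|^2$, $\rho_{ij;k}\rho_{ij;k}=|\nabla\Ric|^2$ and $\rho_{ij;j}\rho_{ik;k}=\frac14|\nabla R|^2$, the right-hand side of (\ref{a3}) becomes
\begin{equation}
4|\nabla\Ric|^2-2|\nabla R|^2-6\mathcal Q+4\,\tr\,\Ric^3+11R|\Ric|^2-\tfrac52R^3-R|\Riem|^2. \label{inter}
\end{equation}
The Bochner formula for the closed form $\rho$ gives
\begin{equation}
\int|\nabla\Ric|^2=\int\Big(\tfrac12|\nabla R|^2-2\,\tr\,\Ric^3+\mathcal Q\Big).
\end{equation}
The Ricci tensor of a K\"ahler surface has two double eigenvalues, so $\tr\,\Ric^3=\frac34R|\Ric|^2-\frac18R^3$. With these two identities the integral of (\ref{inter}) is
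\begin{equation}
\int\Big(-2R^3+8R|\Ric|^2-R|\Riem|^2-2\mathcal Q\Big).
\end{equation}
Multiplying by $2\dim G/(360\cdot16\pi^2)$ gives $b_1$, and $Z(-1)=-b_1$ is (\ref{surface}).

\paragraph{A check on $\mathbb CP^2$.}
Let a line have area $t=\sqrt{2\tau}$. In units of $4\pi/t$, the eigenvalues on functions are $k(k+2)$ with multiplicity $(k+1)^3$. On $(0,2)$-forms they are $(k+2)(k+3)$ with multiplicity $\frac12(k+1)(k+4)(2k+5)$. In both cases $k\geq0$ \cite{it}. With $x=4\pi s/t$, the Euler-Maclaurin formula gives
\begin{equation}
\hat\theta_{00}\sim\frac1{2x^2}+\frac1{2x}+\frac{31}{120}+\frac{241}{2520}x,\qquad
\hat\theta_{02}\sim\frac1{2x^2}-\frac1{x}+\frac{19}{30}-\frac{5}{63}x .
\end{equation}
The linear term of $\hat\theta_{02}-\hat\theta_{00}$ is $-7x/40$. Hence $Z_\Sigma(-1)=7\pi\dim G/5t$, which is (\ref{dp}) for $d=9$.

\end{document}
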